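# Doubling, T-Duality and Point Particles: an Exact Equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle action on a Drinfel'd double $D$ yields one model for each Lagrangian subgroup $L$ that is gauged. We determine when two such models are equivalent for every generalized metric, with $D$ any simply connected complex semisimple group and $L$ amenable. Classical and quantum equivalence obey the same algebraic criterion. It fails for $SU(2)$ and $SB(2,\mathbb C)$, but it has many solutions in higher rank. These give exact point-particle Poisson-Lie dualities with complete flows, including dualities that change the topology of the target. On compact groups they produce backgrounds which are nowhere locally isometric, yet have the same energy levels and, on dense invariant open sets, the same geodesic flow.

*keywords: Poisson-Lie T-duality, Drinfel'd double, Generalized Geometry, isospectrality*

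## 1 Introduction

Poisson-Lie T-duality was introduced by C. Klimčík and P. Ševera in ref. [1]. It rests on two ingredients: a Drinfel'd double $D$ and a generalized metric $\mathcal H$ on its Lie algebra. Every Lagrangian subgroup $L$ then defines a sigma model on $D/L$, and these models are equivalent up to finitely many degrees of freedom [2].

A point particle has only finitely many degrees of freedom, so for it this argument says nothing. In ref. [3], Marotta, Pezzella and Vitale proposed a parent action on $SL(2,\mathbb C)$ and gauged it to a rotator on $SU(2)$ and to a model on $SB(2,\mathbb C)$. No transformation between the two was obtained, and duality symmetry was deferred to the field theory of ref. [4]. Related particle models appear in refs. [5, 6].

The question was later addressed by Klimčík [7], who constructed canonical transformations between inequivalent particle backgrounds. He reported that all his examples built from Drinfel'd doubles had incomplete flows on the domain of the transformation. His regular examples were obtained by giving up the double, and he singled out the quantum theory as the main open problem. Further examples, based on superintegrability, are given in ref. [8].

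In this paper both difficulties are overcome within the parent action itself. Let $D$ be a simply connected complex semisimple group, with maximal compact subgroup $K$ and Weyl group $W$. A closed connected amenable Lagrangian subgroup $L$ determines a subspace $\mathfrak c$ of a Cartan subalgebra and a subgroup $W_S\subset W$. Our results are the following.

- **(A)** The models on $D/L$ and $D/L'$ are related by a complete classical duality if and only if they are related by a quantum duality. This happens if and only if
$$\mathfrak c'=w\,\mathfrak c\ \text{ for some } w\in W,\qquad |W_S|=|W_{S'}|. \tag{1.1}$$
The first condition alone is equivalent to the existence of a local classical duality.
- **(B)** The compact targets are copies of $K$, labelled by an antisymmetric operator $B$ on the Lie algebra of a maximal torus. Two of them are dual exactly when $B'\in W\cdot B$, and they are then isospectral for every $\mathcal H$.
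- **(C)** For $K$ simple, there is a subgroup $\Omega\subset W$, whose order divides that of the centre $Z(K)$, with the following property. If $B'\notin\Omega\cdot B$, the two metrics are nowhere locally isometric for an open dense set of $\mathcal H$.

Some words on the origin of the tools are in order. Lagrangian subalgebras were classified by Karolinsky [9, 10]. The map underlying our duality is a real version of the Gelfand-Graev action of $W$ on the cotangent bundle of the base affine space [11], and coverings of cotangent bundles like the one used below go back to Knop (see [12]). Deducing isospectrality from an equivalence of induced representations is Sunada's idea [13], extended to connected compact groups by Sutton [14]. Isospectral potentials on compact Lie groups were obtained by a different method in ref. [15]. To our knowledge, statements (A)–(C) are new, and they give the first exact particle duality of Poisson-Lie type with complete flows.

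Sect. 2 gauges the parent action and defines duality. Sect. 3 describes the phase spaces, and (A) is proven in Sect. 4. Sect. 5 is devoted to (B) and (C), and Sect. 6 contains the conclusions.

## 2 The Parent Action and its Gauged Models

In this section the gauging of ref. [3] is performed exactly, for an arbitrary generalized metric. The procedure is the particle analogue of that of ref. [16].

### 2.1 The Lagrangian and Hamiltonian Formalisms

The Lie algebra of $D$ is $\mathfrak d=\mathfrak k\oplus i\mathfrak k$, regarded as real, with $n=\dim\mathfrak k$. Let $\kappa$ be its complex Killing form and let $(\,,)=-\kappa$ on $\mathfrak k$. The invariant product of the double is
$$\langle \xi+ip,\xi'+ip'\rangle=-\mathrm{Im}\,\kappa(\xi+ip,\xi'+ip')=(\xi,p')+(p,\xi').$$
A subspace is *Lagrangian* if it equals its orthogonal complement. A *generalized metric* is a positive definite symmetric form $\mathcal H=\langle\,\cdot\,,\mathcal E\,\cdot\,\rangle$ with $\mathcal E^2=1$. The parent Lagrangian is
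$$\mathcal L=\tfrac12\langle v,(\mathcal E+\lambda)v\rangle,\qquad v=\dot\gamma\gamma^{-1},\quad \gamma(t)\in D,\quad\lambda^2\neq1. \tag{2.1}$$
Up to normalization and to the inversion $\gamma\to\gamma^{-1}$, that of ref. [3] corresponds to $D=SL(2,\mathbb C)$ and one particular $\mathcal E$.

Let $L$ be a closed connected subgroup with Lagrangian Lie algebra $\mathfrak l$. We gauge the symmetry $\gamma\to\gamma l$ with a connection $\mathcal A(t)\in\mathfrak l$. Since $(\mathcal E+\lambda)^{-1}=(\mathcal E-\lambda)/(1-\lambda^2)$, the first-order form of the gauged Lagrangian is
$$\langle J,\dot\gamma\gamma^{-1}+\mathrm{Ad}_\gamma\mathcal A\rangle-\frac{\langle J,(\mathcal E-\lambda)J\rangle}{2(1-\lambda^2)} .$$
The connection is a Lagrange multiplier which imposes $x:=\mathrm{Ad}_{\gamma}^{-1}J\in\mathfrak l$. Hence $\langle J,J\rangle=0$, so that $\lambda$ only rescales time and may be set to zero.

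The reduced phase space is the cotangent bundle of $X_L=D/L$,
$$T^*X_L=D\times_L\mathfrak l,\qquad[\gamma,x]=[\gamma l,\mathrm{Ad}_l^{-1}x].$$
Its canonical one-form, currents and Hamiltonian are
$$\theta=\langle x,\gamma^{-1}d\gamma\rangle,\qquad J=\mathrm{Ad}_\gamma x,\qquad H_{\mathcal H}=\tfrac12\mathcal H(J,J). \tag{2.2}$$
The functions $J_y=\langle J,y\rangle$ generate the left action of $D$.

The Hamiltonian describes geodesic motion for the quotient of the right-invariant metric $\mathcal H$ on $D$. That metric is complete, hence so is its quotient. Since $H_{\mathcal H}$ is a function of $J$, each trajectory stays in one $D$-orbit. Therefore the flow is complete on every $D$-invariant open set.

The quantum states are the square-integrable half-densities on $X_L$, which carry the unitary representation $\pi_L=\mathrm{Ind}_L^D1$. For an $\mathcal H$-orthonormal basis $y_a$ of $\mathfrak d$ one has $H_{\mathcal H}=\frac12\sum_a J_{y_a}^2$. Accordingly we set
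$$\hat H_{\mathcal H}=-\tfrac12\sum_a d\pi_L(y_a)^2, \tag{2.3}$$
which is essentially self-adjoint on the smooth vectors [17].

### 2.2 Duality Transformations

As for strings, the duality map is required not to depend on $\mathcal H$. A *local duality* is a symplectomorphism $\Phi:U\to U'$ between non-empty open subsets of $T^*X_L$ and $T^*X_{L'}$, such that $H'_{\mathcal H}\circ\Phi=H_{\mathcal H}$ for all $\mathcal H$. It is *complete* if $U$ and $U'$ are dense and $D$-invariant.

The condition on the Hamiltonians is equivalent to
$$J'\circ\Phi=J. \tag{2.4}$$
Indeed, generalized metrics form an $O(n,n)$-orbit in the irreducible module of traceless symmetric forms, so they span it. Since both currents are null, all quadratic forms agree on $J'\circ\Phi$ and $J$. Thus $J'\circ\Phi=\pm J$, with a locally constant sign away from the zero section. The Poisson bracket of two currents is linear in the currents, so the minus sign would force $J_{[y,z]}=0$ on an open set for all $y,z$. This is impossible, because $[\mathfrak d,\mathfrak d]=\mathfrak d$. The converse is evident.

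By eq. (2.4), a complete duality commutes with $D$. Correspondingly, a *quantum duality* is a unitary operator intertwining $\pi_L$ and $\pi_{L'}$. Such an operator intertwines the Hamiltonians (2.3) for all $\mathcal H$ at once.

## 3 Lagrangian Subgroups of the Complex Double

We now show that most of the phase space depends on $L$ only through two pieces of data.

Fix a maximal torus $T\subset K$, with Lie algebra $\mathfrak t$ and complexification $T_{\mathbb C}$, and put $\mathfrak h=\mathfrak t\oplus i\mathfrak t$. Let $N$, with Lie algebra $\mathfrak n$, be generated by the positive root spaces. A set $S$ of simple roots defines a parabolic subgroup $P_S=M_SN_S$. The Lie algebra of $M_S$ is the sum of a semisimple part $\mathfrak m'_S$ and a centre $\mathfrak z_S$. We put $\mathfrak k_S=\mathfrak k\cap\mathfrak m'_S$ and $\mathfrak t_S=\mathfrak t\cap\mathfrak m_S'$, and denote by $W_S$ the Weyl group of $M_S$.

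By Karolinsky's theorem [9, 10], every Lagrangian subalgebra is conjugate to the sum of a real form of some $\mathfrak m'_S$, a Lagrangian subspace $V\subset\mathfrak z_S$, and $\mathfrak n_S$. The group $L$ is amenable precisely when this real form is compact. Conjugate subgroups give isomorphic models, so we may take
$$\mathfrak l=\mathfrak k_S\oplus V\oplus\mathfrak n_S,\qquad\mathfrak c:=\mathfrak t_S\oplus V,\qquad C:=\exp\mathfrak c=L\cap T_{\mathbb C}. \tag{3.1}$$
This class contains $K$ and all the solvable Lagrangian subgroups.

The subspace $\mathfrak c$ is Lagrangian in $\mathfrak h$, and no root $\alpha$ vanishes on it. Otherwise the $\kappa$-dual $h_\alpha$ of $\alpha$ and $ih_\alpha$ would both be orthogonal to $\mathfrak c$, and would therefore belong to it, whereas $\langle h_\alpha,ih_\alpha\rangle\neq0$. The regular elements thus form a dense open subset $\mathfrak c^{\rm reg}\subset\mathfrak c$. It follows that the regular semisimple elements of $\mathfrak d$ are also dense in $\mathfrak l$.

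Let $x\in\mathfrak l$ be such an element. After conjugation by $K_S$ one has $x\in y+\mathfrak n_S$ with $y\in\mathfrak c$. The operators $\mathrm{ad}_x$ and $\mathrm{ad}_y$ have the same eigenvalues, so $y$ is regular. For regular $y$, the map $\nu\mapsto\mathrm{Ad}_\nu y$ is a diffeomorphism from $N_S$ onto $y+\mathfrak n_S$. Hence $x$ is $L$-conjugate to $y$.

Suppose next that $m\nu$, with $m\in K_S\exp V$ and $\nu\in N_S$, maps $y\in\mathfrak c^{\rm reg}$ into $\mathfrak c$. Then $\mathrm{Ad}_\nu y$ lies in the Lie algebra of $M_S$, which forces $\nu=1$. Moreover $m$ normalizes $\mathfrak h$, the centralizer of $y$. Thus $y$ is determined by $x$ up to $W_S$, and its stabilizer in $L$ is $C$.

Consider now the map
$$Y_{\mathfrak c}:=D/C\times\mathfrak c^{\rm reg}\longrightarrow T^*X_L,\qquad(\gamma C,y)\longmapsto[\gamma,y]. \tag{3.2}$$
Both spaces have dimension $2n$ and $\mathfrak l=\mathfrak c\oplus[\mathfrak l,y]$, so this is a local diffeomorphism. By the above, it is a covering, with group $W_S$, of the dense open set where $J$ is regular semisimple. On $Y_{\mathfrak c}$ one has $\theta=\langle y,\gamma^{-1}d\gamma\rangle$ and $J=\mathrm{Ad}_\gamma y$, and these expressions involve only $\mathfrak c$.

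Finally, for $w\in W$ with representative $\dot w\in K$, define
$$\Psi_w:Y_{\mathfrak c}\to Y_{w\mathfrak c},\qquad(\gamma C,y)\mapsto(\gamma C\dot w^{-1},wy). \tag{3.3}$$
By the invariance of $\langle\,,\rangle$, this diffeomorphism preserves $\theta$ and $J$.

## 4 The Dual Models

In this section statement (A) is proven, first in the classical and then in the quantum theory.

### 4.1 The Classical Duality

Suppose that a local duality exists. By eqs. (2.4) and (3.2), every element of some non-empty open subset of $\mathfrak c$ is $D$-conjugate to an element of $\mathfrak c'$. Conjugate elements of $\mathfrak h$ are $W$-conjugate, so this open set is covered by the finitely many subspaces $w^{-1}\mathfrak c'$. They all have the dimension of $\mathfrak c$, hence $\mathfrak c'=w\mathfrak c$ for some $w$. Conversely, if $\mathfrak c'=w\mathfrak c$, eqs. (3.2) and (3.3) provide a local duality.

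To discuss completeness, let $W_{\mathfrak c}\supset W_S$ be the stabilizer of $\mathfrak c$ in $W$. It acts freely on $\mathfrak c^{\rm reg}$. Put
$$m_L=|W_{\mathfrak c}|/|W_S| .$$
Choose an open set $F\subset\mathfrak c^{\rm reg}$ whose $W_{\mathfrak c}$-translates are disjoint and have dense union, for instance the regular part of a Dirichlet domain. Choose also representatives $u_1,\dots,u_{m_L}$ of $W_S\backslash W_{\mathfrak c}$.

The map (3.2) embeds $\bigsqcup_j D/C\times u_jF$ as a dense invariant open subset of $T^*X_L$. Through the maps $\Psi_{u_j}$, this subset consists of $m_L$ copies of $D/C\times F$. If (1.1) holds, then $m_L=m_{L'}$, and the same construction for $L'$ can be made with $F'=wF$. Applying $\Psi_w$ to each copy gives a complete duality.

Conversely, let $\Phi:U\to U'$ be a complete duality, so that $\mathfrak c'=w\mathfrak c$. Outside finitely many proper subspaces of $\mathfrak c$, an element $y$ is regular and satisfies $Wy\cap\mathfrak c=W_{\mathfrak c}\,y$. For such $y$, the set $J^{-1}(\mathrm{Ad}_Dy)$ consists of exactly $m_L$ orbits of $D$, namely those through the points $[1,u_jy]$.

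Since $U$ is dense, open and invariant, the condition $[1,y]\in U$ holds on a dense open subset of $\mathfrak c^{\rm reg}$, and similarly for $U'$. Hence $y$ can be chosen so that these $m_L$ orbits lie in $U$ and the corresponding $m_{L'}$ orbits lie in $U'$. The map $\Phi$ is equivariant and preserves $J$, so $m_L=m_{L'}$. As $|W_{\mathfrak c}|=|W_{\mathfrak c'}|$, eq. (1.1) follows.

### 4.2 The Quantum Duality

For a unitary character $\chi$ of $T_{\mathbb C}$, let $\pi_\chi$ be the representation of $D$ unitarily induced from $T_{\mathbb C}N$. Three classical results are needed.

1. Every $\pi_\chi$ is irreducible, and $\pi_\chi\simeq\pi_{\chi'}$ if and only if $\chi'\in W\chi$ [18, 19].
2. For a complex semisimple group $M'$ with maximal compact subgroup $K'$, the space $L^2(M'/K')$ is the multiplicity-one direct integral of the spherical unitary principal series. The integral runs over a Weyl chamber, with a measure equivalent to the Lebesgue one [20].
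3. The group $D$ is of type I. A separable unitary representation is therefore classified by a measure class on the unitary dual together with a multiplicity function [21].

Let $\Lambda$ be the group of unitary characters of $T_{\mathbb C}$ that are trivial on $C$. Write $M_S=M'Z$, with $M'$ semisimple and $Z$ the connected centre. The finite group $\Gamma=M'\cap Z$ is central in $M'$, so it lies in $\exp\mathfrak t_S\subset K_S$. Consequently
$$P_S/L=M'/K_S\ \times\ Z/(\Gamma\exp V).$$
An element of $\Lambda$ is a pair, formed by a spherical parameter of $M'$ and a character of the second factor. The group $W_S$ acts on the first entry only, and freely almost everywhere.

Result 2 and abelian Fourier analysis then decompose $L^2(P_S/L)$ as the integral of the principal series of $M_S$ over $\Lambda/W_S$. Unitary induction can be performed in stages and commutes with direct integrals. Hence
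$$|W_S|\;\pi_L\simeq\int_\Lambda^\oplus\pi_\chi\,d\chi, \tag{4.1}$$
where the left-hand side is the sum of $|W_S|$ copies of $\pi_L$ and $d\chi$ is the Haar measure. By result 1, the multiplicities on the right are at most $|W|$.

If (1.1) holds, then $\Lambda'=w\Lambda$. By result 1, the right-hand sides of eq. (4.1) for $L$ and $L'$ are equivalent. Dividing the multiplicity functions by $|W_S|=|W_{S'}|$ gives $\pi_L\simeq\pi_{L'}$.

Conversely, suppose $\pi_L\simeq\pi_{L'}$. The two spectral measures have the same support, so $W\Lambda=W\Lambda'$. Identify a character with the element $y\in\mathfrak h$ such that $\chi(\exp z)=e^{i\langle y,z\rangle}$. Then $\Lambda\subset\mathfrak c^\perp=\mathfrak c$.

The group $\Lambda$ is dual to $T_{\mathbb C}/C$, a connected abelian group of dimension $\dim\mathfrak c$, so it contains a lattice of $\mathfrak c$. A lattice is not covered by finitely many proper subspaces, hence $\mathfrak c'=w\mathfrak c$ for some $w$. Eq. (4.1) now gives $|W_S|\,\pi_L\simeq|W_{S'}|\,\pi_L$. Since the multiplicities are finite, $|W_S|=|W_{S'}|$.

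This completes the proof of (A). Two consequences are immediate.

- **The standard pair is never dual.** For $L=K$ one has $\mathfrak c=\mathfrak t$, while for $L=\exp(i\mathfrak t)N$ one has $\mathfrak c=i\mathfrak t$. These are not $W$-conjugate. In particular, gauging $SU(2)$ and gauging $SB(2,\mathbb C)$ give models that admit not even a local duality.
- **Duality can change the topology.** Take $D=Sp(4,\mathbb C)$, with $S$ either of the two simple roots and $V=\mathfrak z_S\cap\mathfrak t$. In both cases $\mathfrak c=\mathfrak t$ and $|W_S|=2$, so the two models are dual. Their targets are $\mathbb R^4$-bundles over $D/P_S$, that is, over $\mathbb{CP}^3$ and over the three-dimensional complex quadric. These have different integral cohomology rings.

## 5 Dual Rotators on Compact Groups

We now turn to compact targets, which generalize the rigid rotator.

### 5.1 Recovering the Rotator

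A non-trivial complex semisimple group modulo a real form is never compact. By Karolinsky's theorem, a compact $X_L$ therefore requires $S=\emptyset$, so that $L$ is automatically amenable. It also requires that $V$ project onto $i\mathfrak t$. Thus
$$\mathfrak c=V_B=\{Bp+ip:\ p\in\mathfrak t\},\qquad\mathfrak l_B=V_B\oplus\mathfrak n,$$
where isotropy means that $B$ is antisymmetric. The parameter $B$ is the TsT parameter of Yang-Baxter sigma models [22].

Let $R$ be the antisymmetric operator on $\mathfrak k$ which equals $B$ on $\mathfrak t$ and whose complexification equals $i\,\mathrm{sgn}\,\alpha$ on the root space of $\alpha$. Then $\mathfrak l_B=\{Rp+ip:\ p\in\mathfrak k\}$, and the Iwasawa decomposition gives $D/L_B=K$. At $k\in K$ the current is
$$J=R_kp+ip,\qquad R_k=\mathrm{Ad}_k\,R\,\mathrm{Ad}_k^{-1},$$
where $p$ is the momentum in the right-invariant frame.

Every generalized metric has the form
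$$\mathcal H(\xi+ip,\xi+ip)=(p,G^{-1}p)+\big(\xi+\beta p,\,G(\xi+\beta p)\big),$$
with $G$ symmetric positive and $\beta$ antisymmetric. Eq. (2.2) then gives the metric on $K$:
$$g^{-1}=G^{-1}-(\beta+R_k)G(\beta+R_k),\qquad\text{i.e.}\qquad g=\mathrm{Sym}\,(G^{-1}+\beta+R_k)^{-1}. \tag{5.1}$$

The case of ref. [3] is $K=SU(2)$, $G=1$, $\beta=0$. Here $g^{-1}=1-R_k^2$ has eigenvalues $2,2,1$. The exact elimination of the connection thus gives a symmetric top, rather than the isotropic rotator reported there. The isotropic rotator is recovered, after rescaling, in the limit $\varepsilon\to0$ of eq. (5.4) below.

### 5.2 The Duality Map and the Spectrum

Since $wV_B=V_{w\cdot B}$ with $w\cdot B=wBw^{-1}$, criterion (1.1) becomes $B'\in W\cdot B$. In this case local, complete and quantum duality are all equivalent.

As $W_S$ is trivial, $\Psi_w$ is itself the duality, and it is analytic on the whole regular set. Explicitly, write $x=\mathrm{Ad}_\nu y$ with $\nu\in N$ and $y\in V_B$. Then
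$$[k,x]\longmapsto[k',\mathrm{Ad}_{l'}(wy)],\qquad k\nu\dot w^{-1}=k'l',\quad k'\in K,\ l'\in L_{B'} . \tag{5.2}$$
For $K=SU(N)$, the relation $J=kxk^{-1}$ is a Schur triangularization of $J$, and the duality reorders the eigenvalues along the diagonal.

The right action of $T$ on $K$ is isometric, and its conserved charge is $y$. Reduction at fixed $y$ gives a charged particle on $K/T$. For regular $y$, the entire phase space of this particle is the quotient of $D/C\times\{y\}$ by $T$. For these charged particles, the duality is therefore defined everywhere.

The operator (2.3) is elliptic on $K$, so dual models have the same discrete energy levels, with multiplicities, for every $\mathcal H$. This proves (B).

The isospectrality can also be stated in terms of the background fields alone. Let $\Theta$ be the closed three-form of the sigma model defined by $\mathcal H$ and $L$. Ševera and Valach ([2], Sect. 4.2) identify
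$$\mathcal P=-4\Delta_g+\mathrm{Scal}_g-\tfrac1{12}\Theta_{abc}\Theta^{abc}$$
with the operator $-8\sum_a d\pi_L(y_a^+)^2+c$. Here the $y^+_a$ form an orthonormal basis of $\ker(\mathcal E-1)$, and the constant $c$ depends only on $\mathcal H$. Hence dual backgrounds have the same spectrum of $\mathcal P$.

The same authors show that the generalized Ricci flow of these backgrounds reduces to an ordinary differential equation for $\mathcal H$, independent of $L$. The spectra therefore remain equal along the flow.

### 5.3 The Geometry of the Dual Backgrounds

It remains to show that the duality changes the metric. Let $K$ be simple. We shall compare the two scalar curvatures near the isotropic rotator.

Let $e_j$ be an orthonormal basis of $\mathfrak k$ and put $A_j=\mathrm{ad}_{e_j}$, so that $\sum_j A_j^2=-1$. For an endomorphism $X$ of $\mathfrak k$ define $\mu(X)=\sum_j[e_j,Xe_j]$. It satisfies
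$$(z,\mu(X))=-\mathrm{Tr}(X\,\mathrm{ad}_z).$$
Put $R^{\rm a}=\mathrm{ad}_{\mu(R)}$ and $R^\circ=R-R^{\rm a}$. By the antisymmetry of $R$, for $z,z'\in\mathfrak k$,
$$\sum_j(A_jRA_jz,z')=\mathrm{Tr}(R\,\mathrm{ad}_z\mathrm{ad}_{z'})=\tfrac12\mathrm{Tr}(R\,\mathrm{ad}_{[z,z']}),$$
that is,
$$\sum_jA_jRA_j=-\tfrac12R^{\rm a}. \tag{5.3}$$
The same formulas hold for the conjugates $R_k$, $R_k^{\rm a}$ and $R_k^\circ$.

For any antisymmetric $b$ and any $\varepsilon>0$, choose the generalized metric defined by $G^{-1}+\beta=\varepsilon^{-1}(1+b)^{-1}$. Its symmetric part is positive, as required. Eq. (5.1) gives
$$\varepsilon^{-1}g=1-\varepsilon h+O(\varepsilon^2),\qquad h=bR_k+R_kb. \tag{5.4}$$
The leading term is the bi-invariant metric, whose Ricci tensor is $\frac14$. The first variation of the scalar curvature in the direction $h$ is [23]
$$\delta_h\mathrm{Scal}=-\Delta\,\mathrm{Tr}\,h+\mathrm{div}\,\mathrm{div}\,h-\tfrac14\mathrm{Tr}\,h. \tag{5.5}$$

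Let $\partial_j$ be the right-invariant vector fields, so that $\partial_jR_k=[A_j,R_k]$ and $\Delta=\sum_j\partial_j^2$. By eq. (5.3), $\Delta R_k=-2R_k+R_k^{\rm a}$. Since $\mathrm{Tr}\,h=2\,\mathrm{Tr}(bR_k)$, one gets
$$-\Delta\,\mathrm{Tr}\,h=4\,\mathrm{Tr}(bR_k)-2\,\mathrm{Tr}(bR^{\rm a}_k).$$
The connection coefficients are totally antisymmetric, so they drop out of the divergences. Therefore
$$\mathrm{div}\,h=\sum_j(\partial_jh)e_j=b\,\mu(R_k)+\mu(R_kb)-R_k\,\mu(b).$$
We apply $\sum_j(e_j,\partial_j\,\cdot\,)$ to the three terms in turn:

- the first gives $\sum_j(e_j,b[e_j,\mu(R_k)])=-\mathrm{Tr}(bR_k^{\rm a})$;
- the second gives $-\sum_j\mathrm{Tr}([A_j,R_k]\,bA_j)=\mathrm{Tr}(bR_k)-\frac12\mathrm{Tr}(bR_k^{\rm a})$, by eq. (5.3);
- the third gives $(\mu(R_k),\mu(b))=-\mathrm{Tr}(bR_k^{\rm a})$.

Eq. (5.5) thus reduces to $\delta_h\mathrm{Scal}=\frac92\mathrm{Tr}(bR_k^\circ)$, and
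$$\mathrm{Scal}_g(k)=\frac n{4\varepsilon}-\frac92\,\mathrm{Tr}(bR_k^\circ)+O(\varepsilon), \tag{5.6}$$
uniformly on $K$.

Let $I_q(\mathcal H,B)$ be the $q$-th central moment of $\mathrm{Scal}_g$ with respect to the normalized Riemannian volume. It is an isometry invariant, and it is real analytic on the connected manifold of generalized metrics. The function $\mathrm{Tr}(bR_k^\circ)$ has zero Haar average, because $\mathfrak k$ has no invariant two-form. By eq. (5.6), along the family (5.4),
$$\lim_{\varepsilon\to0}I_q=\big(-\tfrac92\big)^q\int_K\big[\mathrm{Tr}(bR^\circ_k)\big]^q\,dk .$$

Suppose that $I_q(\cdot,B)=I_q(\cdot,B')$ for all $q$. Since $b$ is arbitrary and powers of linear forms span all polynomials, the invariant probability measures on the $K$-orbits of $R^\circ$ and $R'^\circ$ have the same moments. They therefore coincide, and $R'^\circ=R^\circ_k$ for some $k$.

Both $T$ and $kTk^{-1}$ are maximal tori of the stabilizer of $R'^\circ$, so they are conjugate within it. We may thus assume that $k$ normalizes $T$, and represents some $u\in W$.

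Let $\rho$ be half the sum of the positive roots, and let a dot denote the product on weights induced by $\kappa$. For $z\in\mathfrak t$ one has $(z,\mu(R))=-4i\rho(z)$, and $\mu(R)\in\mathfrak t$ by $T$-invariance. Hence $R^\circ$ equals $B$ on $\mathfrak t$, while on the root space of $\alpha$ it has the eigenvalue $i\omega_\alpha$, where
$$\omega_\alpha=\mathrm{sgn}\,\alpha-4\,\rho\cdot\alpha .$$
These numbers do not depend on $B$. We conclude that $B'=u\cdot B$, with $u$ in the group
$$\Omega=\{u\in W:\ \omega_{u\alpha}=\omega_\alpha\ \text{ for all roots }\alpha\}.$$

This group is small. The adjoint Casimir equals one, so the highest root $\vartheta$ satisfies $\vartheta\cdot(\vartheta+2\rho)=1$. It follows that $0<2\rho\cdot\alpha<1$ for all $\alpha>0$, that is, $2\rho$ is interior to the fundamental alcove. For $u\in\Omega$, the vector $2u\rho-2\rho$ has integer products with all the roots. Thus $u$, followed by a coweight translation, fixes $2\rho$. This embeds $\Omega$ in the stabilizer of the alcove in the extended affine Weyl group, which has order $|Z(K)|$ [24].

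If $B'\notin\Omega\cdot B$, some difference $I_q(\cdot,B)-I_q(\cdot,B')$ is therefore a non-zero analytic function. Outside its zero set, the two metrics are not isometric. They are complete and analytic on the simply connected manifold $K$, so an isometry between connected open subsets would extend to a global one [25]. Hence they are nowhere locally isometric, and (C) is proven.

To summarize, the following holds for an open dense set of generalized metrics.

- In rank at least three, only $\pm1$ can act trivially on all the $B$'s. A generic $B$ therefore gives at least $|W|/(2|Z(K)|)$ mutually dual and pairwise non-isometric backgrounds. For $SU(N)$ with $N\ge4$, where $-1\notin W$, there are at least $(N-1)!$ of them.
- In rank two, $u\cdot B=(\det u)B$. For $SU(3)$ and $G_2$ the order of $\Omega$ is odd. Every $B\neq0$ then gives a non-isometric dual pair, labelled by $B$ and $-B$.
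- For $G_2$ this pair comes from a Manin triple, as in ref. [3]. Indeed, the longest Weyl element is $-1$, and it conjugates $\mathfrak l_{-B}$ to $V_{-B}\oplus\mathfrak n^-$, where $\mathfrak n^-$ is the opposite nilpotent subalgebra. This is complementary to $\mathfrak l_B$, since $B$ is invertible.

## 6 Conclusions and Outlook

The parent action on a complex double does possess exact dualities, although the pair $SU(2)$, $SB(2,\mathbb C)$ is not one of them. For amenable Lagrangian subgroups, and hence for all compact targets, criterion (1.1) classifies these dualities in both the classical and the quantum theory. They hold for every generalized metric, their flows are complete, and they can change both the local geometry and the topology of the target.

Some limits of the analysis should be stated. The classification concerns dualities that are independent of $\mathcal H$, and does not exclude accidental equivalences for a single metric. For neutral particles the classical map is defined on a dense open set, as in ref. [7]. The isospectral operators contain a potential, and nothing is claimed about the bare Laplace-Beltrami operator. We have not decided whether the metrics with $B'\in\Omega\cdot B$ and $B'\neq B$ are isometric.

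The natural next step is to treat Lagrangian subgroups containing a non-compact real form. Several Cartan subspaces then contribute to the same phase space, and one may expect dualities between individual sectors of two models.
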